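\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Ito's characterization of almost alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Ito's topological characterization of almost alternating knots by changing one crossing and applying Howie and Greene's argument with that crossing held fixed.
\end{abstract}

\maketitle

\section{Introduction}

Greene \cite{gr} and Howie \cite{ho} showed that an alternating knot $K\subset S^3$ can be recognized from its \emph{spanning surfaces}, the compact connected surfaces $S\subset S^3$, orientable or not, with $\partial S=K$. Greene's form of the result is the following.

\begin{theorem}[\cite{gr,ho}]
\label{theorem:GH}
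A knot is alternating if and only if it bounds both a positive definite and a negative definite spanning surface.
\end{theorem}

Definiteness refers to the \emph{Gordon--Litherland pairing} on $H_1(S)$. This is the symmetric form $\langle a,b\rangle_S$ given by the linking number of $a$ with the push-off of $b$ in both normal directions of $S$. We write $\sigma(S)$ for its signature. By \cite[Corollary 5]{gl}, the number $\sigma(S)-\frac14\langle K,K\rangle_S$ is the same for all spanning surfaces of $K$.

Ito \cite{it} found an analogue of Theorem \ref{theorem:GH} for \emph{almost alternating} knots, those with a diagram that is one crossing change away from an alternating diagram \cite{a+}. Following him, we include the alternating knots in this class.

An embedded disk $D$ is an \emph{almost compressing disk} of $S$ if $K$ meets $D$ transversely in a single interior point $q_D$, and $D\cap S=\partial D\cup\gamma_D$, where $\gamma_D$ is a simple arc from $q_D$ to a point $p_D\in\partial D$. The disk is required to have a saddle tangency with $S$ at $p_D$ and to be transverse to $S$ elsewhere. A \emph{clasp} of two disks is an arc of intersection that runs from the boundary of one disk to the boundary of the other.

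\begin{theorem}[Ito \cite{it}]
\label{theorem:main}
A knot $K\subset S^3$ is almost alternating if and only if it bounds spanning surfaces $B$ and $W$, with transverse interiors, for which the following hold.
\begin{enumerate}
\item[(i)] $b_1(W)+b_1(B)-|\sigma(W)-\sigma(B)|\le 2$.
\item[(ii)] $B$ and $W$ have almost compressing disks $D_B$ and $D_W$ such that
\begin{enumerate}
\item[(ii-a)] $D_B$ and $D_W$ meet transversely in a single clasp;
\item[(ii-b)] $D_B\cap D_W=\gamma_{D_B}\cap\gamma_{D_W}$;
\item[(ii-c)] $\gamma_{D_B}\cup\gamma_{D_W}\subset B\cap W$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For a local picture of (ii), take the cylinder $x^2+y^2\le1$, $|z|\le2$, and in it put
\begin{equation}
\label{eqn:model}
\begin{aligned}
B&=\{x=yz,\ |z|\le1\}, &\qquad D_B&=\{x=y/2,\ z\le 1/2\},\\
W&=\{y=xz,\ |z|\le1\}, &\qquad D_W&=\{y=-x/2,\ z\ge -1/2\}.
\end{aligned}
\end{equation}
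Here $K$ consists of two strands at heights $\pm1$, and $B$ and $W$ are the half-twisted bands of two checkerboard surfaces at a crossing. The arcs $\gamma_{D_B}$ and $\gamma_{D_W}$ are the intervals $[-1,\frac12]$ and $[-\frac12,1]$ of the $z$-axis, and the clasp is $[-\frac12,\frac12]$.

The substance of Theorem \ref{theorem:main} is the `if' part. Ito proves it by collapsing $B\cup W$ to an immersed surface of Euler characteristic zero. He uses incompressibility to simplify $W\cap D_B$, $B\cap D_W$ and $B\cap W$ while keeping (ii). He then excludes essential double curves and the Klein bottle, shows that the resulting torus is unknotted, and converts the diagram on it into a planar one. Kim's different characterization \cite{kim} also passes through immersed tori and Klein bottles.

Our proof of this part needs none of these steps, and it never examines $W\cap D_B$ or $B\cap D_W$. We follow a single integer, the twisting of $B$ relative to $W$ along the arc $\gamma=\gamma_{D_B}\cup\gamma_{D_W}$. Each disk lets us remove a crosscap from its own surface, which shifts this integer by one (Lemma \ref{lemma:crosscap}). After at most two removals, a crossing change at $\gamma$ makes both surfaces definite. They then yield an alternating diagram on a sphere in which $\gamma$ is a crossing (Lemma \ref{lemma:sphere}).

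Several ingredients are known. The construction of the sphere in Lemma \ref{lemma:sphere} is due to Howie and Greene, and the first step of that lemma adapts Greene's comparison of framings on the components of a link. Kindred \cite[Section 2]{kin} studies arcs of intersection of definite surfaces in much more detail. Adding or removing a crosscap is a classical move \cite{gl}, and its effect on $b_1\pm\sigma$ is used in \cite{kpsr}. For the `only if' part we keep Ito's construction, which rests on the toroidal diagrams of \cite{ad,a+}. Apart from basic three-dimensional topology, we quote only the Gordon--Litherland formula and Theorem \ref{theorem:GH}. As in \cite{it}, the latter serves only to set aside the alternating knots.

\section{Proofs}

We work in the smooth category and round corners where necessary. Let $B$ and $W$ be any two spanning surfaces of an oriented knot $K$, not necessarily transverse. Put
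\[ d(B,W)=\bigl(b_1(B)-\sigma(B)\bigr)+\bigl(b_1(W)+\sigma(W)\bigr). \]
Both terms are non-negative, so $d(B,W)\le0$ exactly when $B$ is positive definite and $W$ is negative definite.

Let $\theta\colon K\to\mathbb{R}/2\pi\mathbb{Z}$ be the right-handed angle about $K$ from the inward direction of $W$ to that of $B$. A \emph{common arc} is an arc $\gamma$ that is properly embedded in both $B$ and $W$. Its ends are zeros of $\theta$, and they cut $K$ into two arcs $K_1$ and $K_2$. Orient the loops $\ell_i=K_i\cup\gamma$ so that $K=\ell_1+\ell_2$. For $e\in\{K_1,K_2,\gamma\}$, let $t(e)\in\mathbb{Z}$ be the net number of right-handed half turns that the tangent plane of $B$ makes along $e$, relative to that of $W$. This does not depend on the direction of travel.

A right-handed half turn adds one to the self-pairing of a loop. Hence
\begin{align}
t(K_1)+t(K_2)=2\deg\theta&=\langle K,K\rangle_B-\langle K,K\rangle_W=4\bigl(\sigma(B)-\sigma(W)\bigr),\label{eqn:K}\\
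t(K_i)+t(\gamma)&=\langle \ell_i,\ell_i\rangle_B-\langle \ell_i,\ell_i\rangle_W,\label{eqn:loop}
\end{align}
where the last equality in \eqref{eqn:K} is the Gordon--Litherland formula. Expanding $K=\ell_1+\ell_2$ in \eqref{eqn:K} and using \eqref{eqn:loop}, we get
\begin{equation}
\label{eqn:arc}
t(\gamma)=\langle \ell_1,\ell_2\rangle_W-\langle \ell_1,\ell_2\rangle_B.
\end{equation}

A \emph{crossing} of $(B,W)$ is a ball in which $B$ and $W$ look like two checkerboard surfaces at a crossing of a diagram. Its boundary meets $B\cup W$ in a circle, the \emph{equator}, and it contains one common arc, the \emph{axis}. There are two kinds, and they are interchanged by changing the crossing or by exchanging the colors. In a \emph{good} crossing, such as \eqref{eqn:model}, the axis has $t=-1$, and on each strand $\theta$ stays in $[-\pi,\pi]$ and increases through a single simple zero. In a \emph{bad} crossing $t=1$ and $\theta$ decreases. A checkerboard colored knot diagram alternates exactly when all its crossings are of the same kind.

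We recognize crossings by three local observations about a common arc $\gamma$.
\begin{enumerate}
\item[(C1)] If $t(\gamma)=1$, then $\gamma$ is the axis of a bad crossing after an isotopy of the surfaces fixing $K\cup\gamma$.
\item[(C2)] If $B$ and $W$ are transverse along the interior of $\gamma$, then $|t(\gamma)|\le1$.
\item[(C3)] If, in (C2), $\theta'>0$ at both ends of $\gamma$, then $\gamma$ is the axis of a good crossing.
\end{enumerate}
Indeed, near $\gamma$ each surface is a band with core $\gamma$ joining two short arcs of $K$, and such a band is determined up to isotopy by its twisting. This gives (C1). In (C2), the angle between the tangent planes is a multiple of $\pi$ only at the ends of $\gamma$. For (C3), which is Howie's observation on standard arcs \cite{ho}, choose positively oriented coordinates at an end of $\gamma$ in which $W=\{z=0,\ y\ge0\}$ and $B=\{z=xy,\ y\ge0\}$. Then $B$ turns left-handedly along $\gamma$, which is the $y$-axis. This happens at both ends, so $t(\gamma)=-1$. Thus the surfaces cut the small disks normal to $\gamma$ in two diameters that make a relative half turn and coincide only at the ends, as in \eqref{eqn:model}.

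The first lemma concerns a single surface.

\begin{lemma}
\label{lemma:crosscap}
Let $D$ be an almost compressing disk of a spanning surface $S$ of $K$, and let $\gamma$ be a properly embedded arc in $S$ with $\gamma\cap D=\gamma_D$. Then $\gamma$ is properly embedded in a spanning surface $S_0$ of $K$ such that, for some $\varepsilon=\pm1$,
\[ b_1(S_0)=b_1(S)-1,\qquad \sigma(S_0)=\sigma(S)-\varepsilon,\qquad
\langle\ell_1,\ell_2\rangle_{S_0}=\langle\ell_1,\ell_2\rangle_S-\varepsilon. \]
\end{lemma}

\begin{proof}
Thicken $D$ slightly to a ball $N$. Then $M=S\cap N$ is a regular neighborhood of $\partial D\cup\gamma_D$ in $S$. Along the curve $a=\partial D$, the disk passes from one side of $S$ to the other exactly once, at $p_D$. So $M$ is a M\"obius band with core $a$. Its boundary consists of the arc $K\cap N$ and an arc $\alpha\subset\partial N$. The arc $\gamma\cap N$ runs from $q_D$ to $\alpha$ and crosses $a$ once.

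The graph $Y=(K\cup\gamma)\cap N$ consists of a fiber of the thickening and an arc along the disk, so we may view it as three radii of $N$. An arc in a sphere with prescribed ends and one prescribed interior point is unique up to isotopy fixing these three points. We may therefore also view $\alpha$ as a semicircle, with $Y$ lying in the flat half disk $E\subset N$ bounded by $\alpha\cup(K\cap N)$. Put $S_0=(S\setminus M)\cup E$.

Both $M$ and $E$ are attached to the rest of the surface along $\alpha$, so $H_1(S)=H_1(S_0)\oplus\mathbb{Z}a$. The sum is orthogonal, because $a$ lies inside the ball $N$ and $H_1(S_0)$ is carried by curves outside it. Since $\partial M$ pierces $D$ once,
\[ \varepsilon:=\langle a,a\rangle_S=\operatorname{lk}(a,\partial M)=\pm1, \]
where $\partial M$ is oriented like $K$ and $a$ is oriented so that $\partial M=2a$. This gives the first two equalities. The arc $\gamma\cap N$ crosses the core of $M$ once, so it splits $\partial M$ into two loops, each homologous to $a$. Thus the class of $\ell_i$ in $S$ is its class in $S_0$ plus $a$, which gives the third.
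\end{proof}

The second lemma is a version of Theorem \ref{theorem:GH} with one crossing prescribed.

\begin{lemma}
\label{lemma:sphere}
Let $B$ be positive definite, let $W$ be negative definite, and let $U$ be a good crossing of $(B,W)$. Then $U$ is a crossing of an alternating diagram of $K$ on an embedded sphere.
\end{lemma}

\begin{proof}
Let $\gamma$ be the axis of $U$. By definiteness the right side of \eqref{eqn:loop} is non-negative, so $t(K_i)\ge -t(\gamma)=1$. The net increase of $\theta$ along $K_i$ is therefore a positive multiple of $2\pi$, and its net increase along $K_i\setminus U$ is non-negative. So, by rotating a collar of $W$ about $K$ outside $U$, we can arrange that $\theta'>0$ at every zero of $\theta$. By \eqref{eqn:K} there are then $2c$ zeros, where $c=b_1(B)+b_1(W)$.

Make the interiors of $B$ and $W$ transverse by a perturbation away from $K\cup U$. They meet in some circles and in $c$ arcs, which pair up the zeros of $\theta$. By (C3) these arcs are the axes of $c$ disjoint good crossings, one of which is $U$.

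Call the components of $B$ and $W$ outside the crossings the black and white \emph{faces}. Their Euler characteristics add up to $\chi(B)+\chi(W)+2c=2+c$. Glue the faces abstractly along the $2c$ arcs of $K$ outside the crossings, and cap each equator with a disk inside its crossing. We obtain a closed connected surface of Euler characteristic $(2+c)-2c+c=2$, that is, a sphere. The caps and the arcs of $K$ have connected union, so every face is a disk.

This sphere is embedded except along the circles where black faces meet white ones. Take such a circle that is innermost in a black face, and let $\Delta$ be the disk it bounds there. The circle also bounds a disk in a white face; replace that disk by a push-off of $\Delta$. The interior of $\Delta$ misses all white faces, so these remain disjoint embedded disks. Nothing changes near $K$ or in the crossings, and the number of circles drops. Repeating this, we obtain an embedded sphere that contains $K$ outside the crossings. The resulting diagram has only good crossings, so it is alternating.
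\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We begin with the `only if' part. Take a checkerboard colored diagram of $K$ with $c$ crossings, exactly one of them bad. (For an alternating diagram, add a bad kink.) Draw the bad crossing as a two-string braid running from south to north, with black regions to the north and south. Build an arch over it, by attaching to the projection sphere an unknotted tube with its feet in the white regions to the east and west. The braid now passes through a tunnel. Lift the crossing from the floor of the tunnel to the ceiling, letting its two eastern ends run down the east wall and its two western ends down the west wall. The braid is unchanged, so this is a diagram of $K$ on a torus.

The black regions merge across the floor, climb the walls, and reach the crossing from the east and west. The white regions cover the rest of the arch and reach it from the north and south. The colors at this crossing have thus been exchanged, and all $c$ crossings are good. For the checkerboard surfaces $B$ and $W$ of the new diagram, $\deg\theta=2c$, so $\sigma(B)-\sigma(W)=c$ by \eqref{eqn:K}. The Euler characteristic of the torus is $\chi(B)+\chi(W)+c=0$, so $b_1(B)+b_1(W)=c+2$. This proves (i).

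Next take the east--west cross-section of the tunnel and the north--south cross-section of the arch, both through the lifted crossing. These are disks on opposite sides of the torus. Outside the crossing they are disjoint and meet $B\cup W$ only along their boundaries, which lie in $B$ and in $W$ respectively. Identify the crossing with \eqref{eqn:model}. Using the symmetry $(x,y,z)\mapsto(x,-y,-z)$ of $B$ and $W$, we may suppose that the first disk arrives from below and the second from above. Completing them inside the crossing by the pieces $D_B$ and $D_W$ of \eqref{eqn:model} gives (ii).

\medskip

We turn to the `if' part. The hypotheses are symmetric in $B$ and $W$, so we may assume $\sigma(B)\ge\sigma(W)$. Then (i) reads $d(B,W)\le2$. We may also assume that $K$ is not alternating. By Theorem \ref{theorem:GH}, every pair of spanning surfaces of $K$ then has $d>0$.

By (ii-a) and (ii-b), the arcs $\gamma_{D_B}$ and $\gamma_{D_W}$ overlap exactly in a segment with ends $p_{D_B}$ and $p_{D_W}$. Their union $\gamma$ is therefore an arc from $q_{D_B}$ to $q_{D_W}$, with $\gamma\cap D_B=\gamma_{D_B}$ and $\gamma\cap D_W=\gamma_{D_W}$. It is a common arc by (ii-c), and $t(\gamma)\in\{-1,0,1\}$ by (C2). From here on we do not need $B$ and $W$ to be transverse.

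Lemma \ref{lemma:crosscap} moves neither $K$ nor $\gamma$, so it can be applied to $B$ and to $W$ independently. By \eqref{eqn:arc}, it changes the pair $(d,t(\gamma))$ by
\[ (-1+\varepsilon,\ \varepsilon)\ \text{ when applied to }B,\qquad
   (-1-\varepsilon,\ -\varepsilon)\ \text{ when applied to }W. \]
In either case the change is $(0,1)$ or $(-2,-1)$. The second is impossible, since it would give $d\le0$. So each application preserves $d$ and raises $t(\gamma)$ by one. After at most two of them we have $d(B,W)\le2$ and $t(\gamma)=1$. By (C1) we may assume that $\gamma$ is the axis of a bad crossing $U$.

Change $U$ into a good crossing, leaving everything outside $U$ fixed. This gives a knot $K'$ with spanning surfaces $B'$ and $W'$, whose Betti numbers are those of $B$ and $W$. Two decreasing zeros of $\theta$ have become increasing, so $\deg\theta$ has grown by $4$. By \eqref{eqn:K},
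\[ d(B',W')=d(B,W)-2\le0. \]
Hence $B'$ is positive definite and $W'$ is negative definite. By Lemma \ref{lemma:sphere}, $U$ is a crossing of an alternating diagram of $K'$ on an embedded sphere, which is standard by Alexander's theorem. Changing $U$ back gives an almost alternating diagram of $K$.
\end{proof}

\begin{remark}
The proof contains a characterization that mentions neither disks nor transversality: $K$ is almost alternating if and only if it has spanning surfaces $B$ and $W$ with $d(B,W)\le2$ and a common arc $\gamma$ with $t(\gamma)=1$. Sufficiency follows from (C1) and the last paragraph of the proof. For necessity, take the checkerboard surfaces of a planar diagram with $c$ crossings, exactly one of them bad. They satisfy $b_1(B)+b_1(W)=c$ and, by \eqref{eqn:K}, $\sigma(B)-\sigma(W)=c-2$.
\end{remark}

\end{document}
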